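# $q$-Random Matrix Ensembles: Classification and Domains of Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary ensembles with a log-squared confining potential have level correlations described by theta functions, as is known from solvable examples. We determine all limits of unitary ensembles on the punctured line that are invariant under $x\to qx$ and have no fixed atoms. We give a necessary and sufficient condition for a weight to produce a given limit. We also answer a question and settle a conjecture of Muttalib, Chen and Ismail on the weights of $q$-polynomials.

## 1. Introduction: Universality under Weak Confinement

A steep confining potential leaves no trace in the bulk level correlations of a random matrix, which are governed by the sine kernel. A potential growing like $\ln^2|x|$ behaves differently. The moment problem is indeterminate, the levels spread out geometrically, and a parameter $q$ survives in the limit. The resulting $q$-random matrix ensembles ($q$-RMEs) were introduced in [19], and serve as models of critical statistics in disordered conductors [15].

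Muttalib, Chen and Ismail [18] compute the limit kernel for two $q$-Hermite weights and a $q$-Laguerre weight. From the similarity of the answers they propose a one-parameter universality. They ask whether all weights of the $q$-Hermite polynomials give equivalent correlations, and they conjecture that geometric growth of the recurrence coefficients forces $\ln w(x)\approx-c\ln^2|x|$.

Here we prove universality in its exact form, without any solvability or smoothness assumption. Theorem 1 lists the possible limits. They are indexed by the solutions of a $q$-difference equation, and the mean number of levels per period is always an integer. Theorem 2 identifies the weights attracted to each limit. In Section 3 we show that the two $q$-Hermite weights of [18] have different level compressibilities for every $q$. We also disprove the conjecture and prove a corrected version.

### 1.1 Unitary Ensembles and Their Limits

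Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments $m_k$. The unitary ensemble $\Xi(\mu,N)$ consists of $N$ levels with distribution proportional to
$$\prod_{i<j}(x_i-x_j)^2\prod_i\mu(dx_i).$$
If $p_n$ are the orthonormal polynomials of $\mu$, the ensemble is determinantal with respect to $\mu$, with kernel
$$K_N(x,y)=\sum_{n<N}p_n(x)p_n(y).$$
The moment problem is indeterminate if and only if $\sum|p_n(z)|^2<\infty$ at one non-real point [3]. In that case $K_N\to K_\infty$ locally uniformly, and $\Xi(\mu,N)$ converges to a process $\Xi(\mu,\infty)$.

Put $\mathbb R^*=\mathbb R\setminus\{0\}$ and $\mathbb C^*=\mathbb C\setminus\{0\}$. Processes will converge in distribution on $\mathbb R^*$, and measures will converge vaguely on $\mathbb R^*$. A process has *no fixed atoms* if each given point is almost surely unoccupied.

For a determinantal process with a positive definite kernel [20], the number of levels in a compact set has variance at most its mean. Its $j$th factorial moment is at most the $j$th power of the mean. It follows that such processes converge if and only if all their correlation measures converge. The limiting measures are then the correlation measures of the limit process, and they determine it.

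Throughout, $0<q<1$ and $\gamma=\ln(1/q)$. The set $\Delta=\{x\in\mathbb R:1\le|x|<1/q\}$ is called a *period*. We write $\mu(r\,dx)$ for the measure $S\mapsto\mu(rS)$.

### 1.2 Earlier Work

The $q$-Hermite kernel of [18, 19] rests on formulas of Ismail and Masson [14]. Takahashi and Katori [21] proved a bulk limit for the Stieltjes–Wigert weight; see [13, 16] for its edge. Cuenca, Gorin and Olshanski [10] obtained their elliptic tail kernel from the $q$–$zw$ measures on a two-sided $q$-lattice. All these proofs use explicit special functions. For other log-squared potentials, [7, 9] give heuristic and numerical evidence.

Necessary and sufficient conditions for scaling limits at a finite point, for determinate moment problems, are due to Eichinger, Lukić and Woracek [12]. Limit cycles at a point are studied in [11]. Our results concern indeterminate problems at infinity. Corollary 3 is an analogue of symmetry breaking in one-dimensional Coulomb systems [1, 2].

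Two ideas in the proofs are borrowed. The use of normal families of kernels follows Lubinsky [17]. Division by a zero is the basic operation of de Branges spaces, applied to point processes in [8].

## 2. $q$-Pearson Measures: The Complete Family of $q$-Ensembles

A *$q$-Pearson measure of degree $d\ge1$* is a nonzero, locally finite measure $\nu$ on $\mathbb R^*$, without atoms, such that for some $c>0$
$$\nu(q\,dx)=c^2x^{2d}\,\nu(dx).\tag{2.1}$$
Such a measure can be prescribed freely on $\Delta$. Equation (2.1) says that $UF(x)=cx^dF(qx)$ is unitary on $L^2(\nu)$.

Iterating (2.1) gives $\nu(q^n\Delta)=e^{-d\gamma n^2+O(|n|)}$. Hence the moments $s_k=\int x^k d\nu$ are finite for all $k\in\mathbb Z$. They satisfy $s_{k+2d}=c^{-2}q^{-k}s_k$, so that for some constant $b$
$$\ln s_{2j}=\gamma j^2/d+bj+O(1).\tag{2.2}$$
Put $e_j(x)=x^j/\sqrt{s_{2j}}$ and $G_{jk}=\int e_je_k\,d\nu$ for $j,k\in\mathbb Z$. Then $Ue_j=e_{j+d}$. By (2.2), and the Cauchy–Schwarz inequality when $j+k$ is odd,
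$$G_{j+d,k+d}=G_{jk},\qquad \int|e_je_k|\,d\nu\le Ce^{-\gamma(j-k)^2/4d}.\tag{2.3}$$

Thus $G$ is a block Toeplitz operator on $\ell^2(\mathbb Z)$. Introduce the theta functions $\Psi_i(x,z)=\sum_ne_{i+dn}(x)z^n$ for $0\le i<d$. Folding $\mathbb R^*$ onto $\Delta$ by powers of $U$ gives the symbol of $G$:
$$\hat G_{ij}(z)=\sum_nG_{i+dn,j}z^n=\int_\Delta\Psi_i(x,z)\overline{\Psi_j(x,z)}\,\nu(dx),\qquad |z|=1.$$
The $\Psi_i(\cdot,z)$ are linearly independent holomorphic functions, and $\nu$ has no atoms. So $\hat G$ is positive definite on the unit circle. It is also holomorphic on $\mathbb C^*$. Therefore $G$ is invertible, and the entries of $G^{-1}$ decay exponentially away from the diagonal.

The closure of the Laurent polynomials in $L^2(\nu)$ is consequently
$$\mathcal H_\nu=\Big\{\sum c_je_j:(c_j)\in\ell^2\Big\}.$$
This is a space of holomorphic functions on $\mathbb C^*$, with reproducing kernel
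$$\mathcal K_\nu(x,y)=\sum_{j,k}(G^{-1})_{jk}\,e_j(x)e_k(y).\tag{2.4}$$
Since $G$ is bounded and invertible, and $U$ is unitary on $\mathcal H_\nu$,
$$\mathcal K_\nu(z,\bar z)\asymp\sum_j|e_j(z)|^2,\qquad \mathcal K_\nu(x,y)=c^2(xy)^d\,\mathcal K_\nu(qx,qy).\tag{2.5}$$
In particular, $\ln\mathcal K_\nu(z,\bar z)\sim(d/\gamma)\ln^2|z|$ at $0$ and at $\infty$.

Let $\Xi_\nu$ be the determinantal process with kernel $\mathcal K_\nu$ with respect to $\nu$. It is invariant under $x\to qx$. By folding again, its mean number of levels per period is
$$\int_\Delta\mathcal K_\nu(x,x)\,d\nu=\sum_{j=0}^{d-1}\sum_k(G^{-1})_{jk}G_{kj}=d.\tag{2.6}$$

**Theorem 1 (classification).** *Let $\Xi$ be a point process on $\mathbb R^*$ that is not almost surely empty, has no fixed atoms, and has the same law as $q\Xi$. Then $\Xi$ is the limit of some sequence of unitary ensembles $\Xi(\mu_n,N_n)$ if and only if $\Xi=\Xi_\nu$ for a $q$-Pearson measure $\nu$. This measure is unique up to a factor $ax^{2j}$ with $a>0$ and $j\in\mathbb Z$. The mean number of levels per period is the degree of $\nu$.*

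**Theorem 2 (domains of attraction).** *Fix $\mu$, and let $r_n>0$ satisfy $r_{n+1}/r_n\to1/q$. The following are equivalent.*

*(a) The moment problem of $\mu$ is indeterminate, and $\Xi(\mu,\infty)/r_n$ converges to a nonempty process without fixed atoms.*

*(b) There are integers $d\ge1$ and $\ell$, and constants $C_n>0$, such that*
$$\nu_n(dx)=C_nx^{2k_n}\mu(r_n\,dx),\qquad k_n=dn+\ell,\tag{2.7}$$
*converges to a nonzero measure $\nu$ without atoms.*

*In this case $\nu$ is a $q$-Pearson measure of degree $d$. Whenever $n\to\infty$ and $N-dn\to\infty$, with $N=\infty$ allowed,*
$$\frac{K_N(r_nx,r_ny)}{C_n(xy)^{k_n}}\to\mathcal K_\nu(x,y)\tag{2.8}$$
*locally uniformly on $(\mathbb C^*)^2$, and $\Xi(\mu,N)/r_n\to\Xi_\nu$.*

**Corollary 3.** *No nonempty limit of unitary ensembles on $\mathbb R^*$ is invariant under all dilations. If the restriction of $\Xi_\nu$ to $(0,\infty)$ is nonempty and invariant under $x\to\lambda x$, then $\lambda^d\in q^{\mathbb Z}$.*

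The sine-over-sinh kernel of critical statistics is translation invariant in $\ln x$. It therefore never describes any $\Xi_\nu$ exactly. Convergence on both half-lines is essential for this conclusion; compare the trigonometric limit in [10], where one half-line becomes densely filled.

### 2.1 Zeros and Levels

The first step bounds the number of zeros of $p_N$ by the mean number of levels.

**Lemma 4.** *Let $0\le r<R$ and $0<\epsilon\le1/2$. If $p_N$ has $Z$ zeros in $r\le|x|\le R$, then*
$$(1-2\epsilon^2)(Z-2)\le\int_{\epsilon r\le|x|\le R/\epsilon}K_N(x,x)\,d\mu.$$

*Proof.* Let $V$ consist of the polynomials $F=xH$, where $\deg H\le N-3$ and $H$ vanishes at the other $N-Z$ zeros. Then $\dim V\ge Z-2$.

Gauss quadrature at the zeros of $p_N$ is exact for $|H|^2$, $|F|^2$ and $|xF|^2$. In the norm of $L^2(\mu)$ this gives $r\|H\|\le\|F\|$ and $\|xF\|\le R\|F\|$. So each of the sets $|x|<\epsilon r$ and $|x|>R/\epsilon$ contributes at most $\epsilon^2\|F\|^2$ to $\|F\|^2$.

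Now sum over an orthonormal basis $F_i$ of $V$, and use $K_N(x,x)\ge\sum|F_i(x)|^2$. ∎

### 2.2 The Limit Kernel

Let $L$ be holomorphic and symmetric on $(\mathbb C^*)^2$, and real at real points. We call $L$ *regular* if $L(z,\bar w)$ is positive definite and
$$0<L(z,\bar z)\le e^{C(1+\ln^2|z|)}\qquad(z\in\mathbb C^*).$$
Its reproducing kernel Hilbert space is denoted by $\mathcal H(L)$. Each $\mathcal K_\nu$ is regular.

**Proposition 5.** *Suppose that $\Xi(\mu_n,N_n)\to\Xi$, with $\Xi$ as in Theorem 1. Let $\rho$ be the intensity of $\Xi$. Along a subsequence there are real polynomials $g_n$, a regular kernel $L$ and a measure $\nu$ such that*
$$L_n(x,y):=\frac{K_{N_n}(x,y)}{g_n(x)g_n(y)}\to L(x,y),\qquad g_n^2\mu_n\to\nu,$$
*the first limit being locally uniform. So $\Xi$ is determinantal with kernel $L$ with respect to $\nu$. Moreover,*
$$\limsup_{z\to\infty}\frac{\ln L(z,\bar z)}{\ln^2|z|}\le\frac{\rho(\Delta)}\gamma,\qquad \|F\|_{L^2(\nu)}\le\|F\|_{\mathcal H(L)}\quad(F\in\mathcal H(L)).\tag{2.9}$$

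*Proof.* Let $\zeta$ run over the zeros of $p_{N_n}$. The intensities converge to $\rho$, which is $q$-invariant. By Lemma 4 there is an $M$ such that, for each fixed $k$ and all large $n$, the set $q^{k+1}\le|x|\le q^k$ contains at most $M$ zeros. Choose $R_n\to\infty$ so slowly that this holds for all such sets meeting $A_n=\{1/R_n<|x|<R_n\}$. Put
$$P_n(x)=\prod_{\zeta\in A_n,\ |\zeta|<1}(1-\zeta/x)\prod_{\zeta\in A_n,\ |\zeta|\ge1}(1-x/\zeta).$$
For $t>0$, let $\Pi_n(t)$ be the same product with factors $1+|\zeta|/t$ and $1+t/|\zeta|$. Then $\ln\Pi_n(t)\le C(1+\ln^2t)$.

Let $Z_n(s)$ count the zeros in $A_n$ with $1\le|\zeta|\le s$. For $t\ge1$ we have $\ln\Pi_n(t)\le C+\int_1^tZ_n(s)\,ds/s$. Lemma 4 and the reverse Fatou lemma give, for each $\epsilon\le1/2$,
$$\limsup_n\ln\Pi_n(t)\le\frac{\rho(\Delta)\ln^2t}{2\gamma(1-2\epsilon^2)}+C_\epsilon(1+\ln t).\tag{2.10}$$

The polynomials $p_{N_n}(x)/(x-\zeta)$ form an orthogonal basis of the polynomials of degree less than $N_n$. Taking $g_n$ to be a suitable constant multiple of $p_{N_n}/P_n$, we obtain
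$$L_n(x,y)=\sum_\zeta\beta_\zeta(1+\zeta^2)\frac{P_n(x)P_n(y)}{(x-\zeta)(y-\zeta)},\qquad\beta_\zeta>0,\quad\sum\beta_\zeta=1.$$
In particular $L_n(i,-i)=|P_n(i)|^2\ge1$.

Let $2/R_n\le|z|\le R_n/2$. If $\zeta\in A_n$, the denominator $z-\zeta$ cancels a factor of $P_n(z)$. Otherwise $|z-\zeta|\ge\frac12\max(|z|,|\zeta|)$. Together these give
$$L_n(z,\bar z)\le8(1+|z|^{-2})\,\Pi_n(|z|)^2.$$
By the Cauchy–Schwarz inequality and Montel's theorem, a subsequence converges to a positive definite kernel $L\not\equiv0$. The limit has the growth required of a regular kernel. The first bound in (2.9) follows from (2.10).

We next show that $L(z_0,\bar z_0)>0$ for every $z_0\in\mathbb C^*$. Suppose not. Then all the functions $L(\cdot,y)$ vanish at $z_0$. Let $k\ge1$ be the least order of vanishing, attained at $y=y_0$. By symmetry,
$$L(z,\bar z)=O(|z-z_0|^{2k}).$$
By Hurwitz's theorem, $F_n=L_n(\cdot,y_0)$ has a zero $z_n\to z_0$. Then $h_n=g_nF_n/(x-z_n)$ is a polynomial of degree less than $N_n$. With norms in $L^2(\mu_n)$,
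$$\|(x-z_n)h_n\|^2=L_n(y_0,\bar y_0)=O(1),\qquad \Big|\frac{F_n(z)}{z-z_n}\Big|^2\le\|h_n\|^2L_n(z,\bar z).$$
If $\|h_n\|$ had a bounded subsequence, the inequality would make $L(\cdot,y_0)$ vanish to order $k+1$. Hence $\|h_n\|\to\infty$.

The unit vectors $u_n=h_n/\|h_n\|$ thus satisfy $\|(x-z_n)u_n\|\to0$. So $z_0$ is real and $|u_n|^2\mu_n\to\delta_{z_0}$. Since $K_{N_n}(x,x)\ge|u_n(x)|^2$, we get $\rho(\{z_0\})\ge1$. This contradicts the absence of fixed atoms.

Convergence of the intensities now gives $g_n^2\mu_n\to\nu:=\rho/L(x,x)$. Finally, let $F=\sum a_iL(\cdot,\bar y_i)$ be a finite sum, and define $F_n$ in the same way from $L_n$. Then
$$\int|F|^2d\nu\le\liminf\|g_nF_n\|^2=\|F\|^2_{\mathcal H(L)}.$$
Fatou's lemma extends this to all of $\mathcal H(L)$. ∎

The next lemma says that the process determines the kernel up to a monomial.

**Lemma 6.** *Suppose that two determinantal processes with regular kernels $L$ and $\tilde L$ agree on an open set, on which their intensity is nonzero and has no atoms. Then $\tilde L(x,y)=a(xy)^jL(x,y)$ for some $a>0$ and $j\in\mathbb Z$.*

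*Proof.* Equality of the one-point and two-point measures gives
$$\tilde L(x,y)^2L(x,x)L(y,y)=L(x,y)^2\tilde L(x,x)\tilde L(y,y)$$
for $x,y$ in the support of the intensity on that set. This support has accumulation points, so the identity holds everywhere.

Fixing one real value of $y$, we find a meromorphic function $g$, real on $\mathbb R^*$, with $g(x)^2=\tilde L(x,x)/L(x,x)$. Hence $\tilde L(x,y)=g(x)g(y)L(x,y)$. Since $|g(z)|^2=\tilde L(z,\bar z)/L(z,\bar z)$, the function $g$ has no zeros or poles in $\mathbb C^*$.

The function $\ln L(z,\bar z)$ is subharmonic. Its mean over $|z|=r$ is therefore convex in $\ln r$, and so is at least $-C(1+|\ln r|)$. Combined with the upper bound, this shows that the mean of $|\ln L(z,\bar z)|$ is $O(1+\ln^2r)$. The same holds for $\tilde L$, and hence for the harmonic function $\ln|g|$. All nonconstant Fourier modes of $\ln|g|$ must then vanish, so $g$ is a monomial. ∎

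### 2.3 Proof of the Classification

Each $\Xi_\nu$ is a limit of unitary ensembles. Indeed, the kernel of $\Xi(x^{-2n}\nu,2n+1)$ with respect to $\nu$ is the reproducing kernel of $\operatorname{span}\{e_j:|j|\le n\}$, which converges to $\mathcal K_\nu$. The uniqueness statement follows from Lemma 6, and the count of levels is (2.6).

Conversely, let $\Xi$ be a limit, and take $L$ and $\nu$ from Proposition 5. The process $\Xi/q$ has kernel $L(qx,qy)$ with respect to $\nu(q\,dx)$, and has the same law as $\Xi$. By Lemma 6 there are $c>0$ and $d\in\mathbb Z$ with
$$L(x,y)=c^2(xy)^dL(qx,qy).\tag{2.11}$$
Comparing intensities gives (2.1).

If $d\le0$, then $L(z,\bar z)$ has at most polynomial growth at $0$ and $\infty$. The space $\mathcal H(L)$ then consists of Laurent polynomials of bounded degree, and (2.9) gives $\rho(\mathbb R^*)\le\dim\mathcal H(L)<\infty$. This is impossible for a nonzero $q$-invariant measure. So $d\ge1$, and $\nu$ is a $q$-Pearson measure.

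It remains to prove $L=\mathcal K_\nu$. By (2.5) and (2.11), the ratio $L(z,\bar z)/\mathcal K_\nu(z,\bar z)$ is $q$-invariant. It is positive and continuous, hence bounded above and below. The first bound in (2.9) therefore gives
$$d\le\rho(\Delta).\tag{2.12}$$

Let $F=\sum c_je_j$ be the Laurent expansion of an element of $\mathcal H(L)$. Then $|F(z)|^2\le C\sum_k|e_k(z)|^2$. On the circle $\ln|z|=\gamma j/d+b/2$, this sum is at most $C|e_j(z)|^2$ by (2.2). Cauchy's estimate shows that $(c_j)$ is bounded.

By (2.3) we may integrate termwise, which gives $\int Fe_k\,d\nu=(Gc)_k$. This sequence lies in $\ell^2$, because $F\in L^2(\nu)$ and $G$ is bounded. Both $G$ and $G^{-1}$ decay exponentially off the diagonal, so $c=G^{-1}(Gc)\in\ell^2$.

Thus $\mathcal H(L)\subset\mathcal H_\nu$, and the inclusion is contractive by (2.9). It follows that $\mathcal K_\nu-L$ is positive definite. On the other hand, by (2.6) and (2.12),
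$$\int_\Delta(\mathcal K_\nu-L)(x,x)\,d\nu=d-\rho(\Delta)\le0.$$
So $(\mathcal K_\nu-L)(x,x)=0$ for $\nu$-almost every $x\in\Delta$. The Cauchy–Schwarz inequality and analyticity give $L=\mathcal K_\nu$. This proves Theorem 1. ∎

For Corollary 3, note that a dilation-invariant process has no fixed atoms. Its mean number of levels per period is proportional to $\gamma$, and this cannot be a positive integer for every $\gamma$. For the second statement, Lemma 6 gives $\mathcal K_\nu(x,y)=a(xy)^j\mathcal K_\nu(\lambda x,\lambda y)$. Applying this relation and (2.5) in the two possible orders yields $\lambda^{2d}=q^{2j}$. ∎

### 2.4 Proof of the Criterion for Attraction

**(b) implies (a).** Put $\tau_n=r_n/r_{n+1}$. By (2.7),
$$\nu_{n+1}(\tau_n\,dx)=c_n^2x^{2d}\nu_n(dx),\qquad c_n^2=C_{n+1}\tau_n^{2k_{n+1}}/C_n.\tag{2.13}$$
Letting $n\to\infty$ shows that $c_n\to c\in(0,\infty)$ and that (2.1) holds.

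We first upgrade vague convergence to convergence of moments. Start the index at an $n_0$ beyond which $\tau_n\le q^{1/2}$ and $k_n\ge0$. The functions $W_n(x)=C_n(x/r_n)^{2k_n}$ satisfy
$$\int\phi\,d\nu_n=\int\phi(x/r_n)W_n\,d\mu,\qquad W_{n+1}/W_n=c_n^2(x/r_n)^{2d}.$$
Multiplying these ratios shows that $W_n\le Ce^{-\delta(n-j)^2}W_j$ on $S_j=\{r_j\le|x|<r_{j+1}\}$, for some $\delta>0$. By (b), the integrals $\int_{S_j}W_j\,d\mu$ are bounded. On $S_j$ we also have $|x/r_n|^k\le e^{C|k|(1+|n-j|)}$.

For fixed $k$ and large $n$, the function $W_n|x/r_n|^k$ is at most $Ce^{-\delta n^2+C|k|n}$ on $|x|<r_{n_0}$. Hence $|x|^k$ is uniformly integrable with respect to $\nu_n$, and
$$C_nr_n^{-2k_n-k}\,m_{2k_n+k}\to s_k\qquad(k\in\mathbb Z).\tag{2.14}$$

Put $f_j=x^j/\sqrt{m_{2j}}$ and $\Gamma_{jk}=\int f_jf_k\,d\mu$ for $j,k\ge0$. By (2.14), $\Gamma_{k_n+j,k_n+k}\to G_{jk}$. The second differences of $\ln m_{2j}$ are positive, and they have positive limits along each residue class modulo $d$. So they are bounded below by some $\eta>0$. Convexity, with Cauchy–Schwarz when $j+k$ is odd, gives
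$$|\Gamma_{jk}|\le Ce^{-\eta(j-k)^2/8}.\tag{2.15}$$
Therefore $\Gamma$ is a compact perturbation of the positive invertible operator $(G_{j-\ell,k-\ell})_{j,k\ge0}$.

We claim that $\Gamma$ is injective on $\ell^2$. If $\Gamma c=0$, the entire function $F=\sum c_jf_j$ vanishes on the support of $\mu$. Since $\ln m_{2j}\ge\eta j^2/2-C(1+j)$, we have $\ln|F(z)|\le C\ln^2|z|$ for large $z$. By Jensen's formula, a nonzero such $F$ has $O(n)$ zeros in $|z|\le r_n$. But $\nu$ has no atoms, so the number of support points of $\mu$ in $S_j$ tends to infinity. Hence $F=0$.

It follows that $\Gamma\ge c_0>0$. Then $K_N(z,\bar z)\le c_0^{-1}\sum|f_j(z)|^2$ for all $N$, so the moment problem is indeterminate.

For finite $N$, define $\Gamma^{(n)}$ on $\ell^2(\mathbb Z)$ to have entries $\Gamma_{k_n+j,k_n+k}$ for $-k_n\le j,k<N-k_n$, and to be the identity on the remaining coordinates. By (2.15), $\Gamma^{(n)}\to G$ strongly. These operators are uniformly positive, so their inverses converge strongly to $G^{-1}$.

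Let $v_n(x)$ have entries $f_{k_n+j}(r_nx)/f_{k_n}(r_nx)$ in the same range of $j$, and zero elsewhere. By (2.14) the entries tend to $\sqrt{s_0}\,e_j(x)$. By convexity they are dominated by $C^{|j|}e^{-\eta j^2/4}$, locally uniformly in $x\in\mathbb C^*$. Finally,
$$K_N(r_nx,r_ny)=\frac{(r_n^2xy)^{k_n}}{m_{2k_n}}\;v_n(x)^{T}\big(\Gamma^{(n)}\big)^{-1}v_n(y).$$
With (2.14) for $k=0$, this proves (2.8). Since $N$ may grow arbitrarily fast, the case $N=\infty$ follows. Together with $\nu_n\to\nu$, this gives convergence of all correlation measures.

**(a) implies (b).** The limit $\Xi$ is $q$-invariant because $\tau_n\to q$. Choose $N_n$ so large that $\Xi(\mu,N_n)/r_n\to\Xi$. By Theorem 1, $\Xi=\Xi_\nu$ for a $q$-Pearson measure $\nu$ of some degree $d$.

By (a), the mean number of levels of $\Xi(\mu,\infty)$ in $t\le|x|\le t/q$ is bounded for $t\ge1$. It is also finite on bounded sets. Since $K_N(x,x)\le K_\infty(x,x)$, Lemma 4 bounds the number of zeros of $p_N$ in each of these sets, and in $|x|\le1$, uniformly in $N$ and $t$.

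Apply Proposition 5 to $\mu_n=\mu(r_n\,dx)$ along any subsequence. In terms of the rescaled zeros, the polynomial constructed there is
$$g_n(x)=\kappa_nx^{\ell_n}\prod_{|\zeta|\le1/R_n}(1-\zeta/x)\prod_{|\zeta|\ge R_n}(1-x/\zeta),$$
where $\kappa_n$ is a constant and $\ell_n$ an integer. The uniform bound on zeros gives
$$\sum_{|\zeta|\le1/R_n}|\zeta|+\sum_{|\zeta|\ge R_n}|\zeta|^{-1}\le C(R_n^{-1}+r_n^{-1}).$$
So both products tend to $1$ locally uniformly. By Section 2.3 and uniqueness, $\kappa_n^2x^{2\ell_n}\mu(r_n\,dx)\to ax^{2j}\nu$ along a further subsequence.

Fix a metric for vague convergence. Choose $C_n>0$ and $k_n\in\mathbb Z$ so that the distance from $\nu_n=C_nx^{2k_n}\mu(r_n\,dx)$ to $\nu$ is within $1/n$ of its infimum. The preceding paragraph shows that $\nu_n\to\nu$ along the whole sequence.

As in (2.13), suitable constant multiples of $x^{2(k_{n+1}-k_n)}\nu_n$ converge to $x^{2d}\nu$. Take nonnegative test functions of positive $\nu$-integral, one supported in $0<|x|<1$ and one in $|x|>2$. Replacing the exponent $2d$ by any other even integer changes the ratio of their integrals by a factor of at least $4$, up or down. Hence $k_{n+1}-k_n=d$ for large $n$, which is (b). ∎

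### 2.5 One Level per Period

For $d=1$ the sum (2.4) has a closed form. After a dilation and a normalization we may assume $c^2=q$ and $s_0=1$. Then $s_k=q^{-k^2/4}$ for even $k$, and $s_k=tq^{-k^2/4}$ for odd $k$, with a single real parameter $t$. Put
$$\Phi(z)=\sum_nq^{n^2/2}z^n,\qquad\Theta_0(z)=\sum_{n\ \rm even}q^{n^2/4}z^n,\qquad\Theta_1(z)=\sum_{n\ \rm odd}q^{n^2/4}z^n.$$
By the triple product identity, $\vartheta(z):=(q,z,q/z;q)_\infty=\Phi(-q^{1/2}/z)$.

The symbol is $\hat G=\Theta_0+t\Theta_1$. The ratio $\Theta_1/\Theta_0$ is a nonconstant $q$-invariant meromorphic function. It therefore takes the value $t$ at some $\omega$ with $q^{1/2}\le|\omega|<q^{-1/2}$. Multiplying out the series gives
$$\Phi(\omega z)\Phi(z/\omega)=\Theta_0(\omega)\Theta_0(z)+\Theta_1(\omega)\Theta_1(z)=\Theta_0(\omega)\hat G(z).$$
The case $|\omega|=q^{1/2}$ is excluded, since $\hat G>0$ on the unit circle. From (2.4),
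$$\mathcal K_\nu(x,y)=\oint_{|z|=1}\frac{\Phi(xz)\Phi(y/z)}{\hat G(z)}\,\frac{dz}{2\pi iz}.$$
Under $z\to qz$ the integrand is multiplied by $y/x$. So $(1-y/x)\mathcal K_\nu$ is the sum of the residues at $z=-q^{1/2}\omega^{\pm1}$. Using $z\Phi'(z)=(q;q)_\infty^3$ at $z=-q^{1/2}$, and $\vartheta(1/z)=-\vartheta(z)/z$, we find
$$\mathcal K_\nu(x,y)=\frac{\omega\,\Theta_0(\omega)}{(q;q)_\infty^3\,\vartheta(\omega^2)}\cdot\frac{\vartheta(\omega x)\vartheta(y/\omega)-\vartheta(x/\omega)\vartheta(\omega y)}{x-y}.\tag{2.16}$$
For $\omega=\pm1$ this is understood as a limit.

Up to a dilation and a gauge factor, (2.16) is the elliptic tail kernel of [10]. For $t=1$ we have $\omega=q^{1/4}$, and it is the kernel of [21].

For $t=0$, only the even part of the numerator contributes to the integral. That part is $\Theta_0(\sqrt{xy})\,\Theta_0(z\sqrt{x/y})$. The same residue argument, in the variable $z^2$, gives
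$$\mathcal K_\nu(x,y)=\frac{(q^2x/y,\,q^2y/x;q^2)_\infty}{(q^2;q^2)_\infty^2}\,\Theta_0(\sqrt{xy}).\tag{2.17}$$
This is the form that the $q$-Hermite kernel of [18, 19] takes far from the origin. The base called $q$ there is our $q^2$.

### 2.6 The Log-Squared, $q$-Hermite and $q$-Laguerre RMEs

Let $w$ be a weight with finite moments. Suppose that $w(e^u)=e^{-Q(u)}$ with $Q''(u)\to2/\gamma$, and that $w(-x)/w(x)\to h\in[0,\infty)$ as $x\to\infty$. Define $r_n$ by $Q'(\ln r_n)=2n+1$. Then $r_{n+1}/r_n\to1/q$, and Taylor's formula gives condition (b) with $d=1$ and
$$\nu(dx)\propto e^{-\ln^2|x|/\gamma}\,(1_{x>0}+h1_{x<0})\frac{dx}{|x|},\qquad t=\frac{1-h}{1+h}.\tag{2.18}$$
This class contains the unsolved potential $\ln^2(1+a|x|)$. It also contains the weight $w_{qH}(x)=\exp(-(\sinh^{-1}x)^2/\gamma)$ of [5], for the $q$-Hermite polynomials in base $q^2$. Both have $h=1$.

The Askey weight [4] for the same polynomials is
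$$\frac{du}{(-q^2e^{2u},-q^2e^{-2u};q^2)_\infty},\qquad x=\sinh u.$$
For large $|u|$ its denominator is asymptotic to a constant times $\Theta_0(q^{1/2}e^{|u|})$. Take $r_n=q^{-n-1/2}/2$, and use $\Theta_0(q^{-n}x)=q^{-n^2}x^{2n}\Theta_0(x)$. We obtain (b) with
$$\nu_A(dx)=\frac{dx}{2\gamma|x|\,\Theta_0(x)}.\tag{2.19}$$
The two $q$-Hermite weights share the kernel (2.17). By the uniqueness in Theorem 1, however, their limit processes are different.

The $q$-Laguerre weight in base $q^{1/2}$ is asymptotic to the reciprocal of a theta function. In the same way it leads to a measure on $(0,\infty)$ with $\nu(q^{1/2}dx)=q^{1/4}x\,\nu(dx)$. Hence $t=1$, and its limit kernel is (2.16) with $\omega=q^{1/4}$.

## 3. Other Properties: Dependence on the Weight

### 3.1 Level Compressibility

Two different processes might still agree after the levels are unfolded. To exclude this, let $\mathcal N_n$ count the levels of $\Xi_\nu$ in $[1,q^{-n})$, and consider
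$$\chi=\lim_{n\to\infty}\frac{\operatorname{Var}\mathcal N_n}{\mathbb E\,\mathcal N_n}.$$
This quantity is unaffected by unfolding. Let $k$ be the elliptic modulus with nome $q$, and let $\mathbf K$, $\mathbf K'$, $\mathbf E$ be the corresponding complete elliptic integrals [22].

**Proposition 7.** *Let $\nu$ be even, of degree one, and normalized as in Section 2.5. Put $\sigma=q^{1/4}\int|x|\,d\nu$. Then*
$$\chi=\frac12\left(1-\sigma^2\,\frac{\mathbf K-\mathbf E}{k\,\mathbf K}\right).\tag{3.1}$$
*For $w_{qH}$ we have $\sigma=1$. For the Askey weight, $\sigma=\pi/(2\sqrt k\,\mathbf K')>1$.*

*Proof.* Let $G^\pm$ be the Gram matrices of the $e_j$ on the two half-lines. They are Toeplitz, with symbols $(\Theta_0\pm\sigma\Theta_1)/2$. By (2.6) and symmetry, $\mathbb E\mathcal N_n=n/2$.

Since $\mathcal K_\nu$ is a projection, $\operatorname{Var}\mathcal N_n$ is the integral of $\mathcal K_\nu(x,y)^2$ over $x\in[1,q^{-n})$ and $y\notin[1,q^{-n})$. By periodicity and dominated convergence, positive $y$ contribute $o(n)$. Therefore
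$$\frac{\operatorname{Var}\mathcal N_n}{n}\to(G^{-1}G^-G^{-1}G^+)_{00}=\frac14\oint\Big(1-\sigma^2\frac{\Theta_1^2}{\Theta_0^2}\Big)\frac{dz}{2\pi iz}.$$
At $z=e^{i\theta}$ we have $\Theta_1/\Theta_0=\sqrt k\operatorname{cd}(2\mathbf K\theta/\pi,k)$. The mean of $\operatorname{cd}^2$ is $(\mathbf K-\mathbf E)/(k^2\mathbf K)$. This proves (3.1).

For (2.18), a Gaussian integral gives $\sigma=1$. In general, folding gives $\sigma=\int_\Delta\Theta_1(|x|)\,d\nu$. For (2.19) this is the mean of $(\Theta_1/\Theta_0)(e^v)$ over $0\le v\le\gamma$.

Put $k'=\sqrt{1-k^2}$. Since $\operatorname{cd}(iu,k)=\operatorname{nd}(u,k')$ and $\gamma=\pi\mathbf K'/\mathbf K$, we see that $\sigma$ is the mean of $y(u)=\sqrt k\operatorname{nd}(u,k')$ over its period $2\mathbf K'$. This mean is $\pi/(2\sqrt k\,\mathbf K')$. Because $y(u+\mathbf K')=1/y(u)$, it is also the mean of $(y+1/y)/2$, and so exceeds $1$. ∎

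The question raised in [18] thus has a negative answer for every $q$. As $q\to1$, both values of $\chi$ are asymptotic to $\gamma/\pi^2$, and their difference is exponentially small in $1/\gamma$. This accounts for the agreement found there at small $\gamma$.

### 3.2 Tails of the Weight

Let $p_n$ be symmetric orthonormal polynomials, with
$$xp_n=a_{n+1}p_{n+1}+a_np_{n-1},\qquad a_nq^n\to a_\infty\in(0,\infty).$$
Our $q$ stands for the $q^a$ of [18]. Conjecture 1 of that paper asserts that every weight function of the $p_n$ satisfies $\ln w(x)\approx-c\ln^2|x|$ at one end of the line at least.

**Theorem 8.** *The moment problem is indeterminate, and the following hold.*

*(i) Every solution $\mu$ satisfies, for both signs and as $x\to+\infty$,*
$$\ln\mu(\pm[x,\infty))=-\gamma^{-1}\ln^2x+O(\ln x).$$

*(ii) The estimate $\ln w(x)=-\gamma^{-1}\ln^2|x|+O(\ln|x|)$ holds for every weight with eventually monotone tails. There is always at least one weight for which it holds. It also holds for the masses of every N-extremal solution.*

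*(iii) There is an even, positive, real-analytic weight such that, at both ends of the line,*
$$\limsup\frac{\ln w(x)}{x^2}\ge1,\qquad\liminf\frac{\ln w(x)}{x^2}\le-1.$$
*In particular, the conjecture is false as stated.*

*Proof.* Normalize $m_0=1$, and put $\bar a_n=2\max_{j\le n}a_j$. Then $\ln(a_1\cdots a_n)=\gamma n^2/2+O(n)$, and the zeros of $p_n$ lie in $[-\bar a_n,\bar a_n]$. Multiplication by $x$ has norm at most $\bar a_{n+1}$ on polynomials of degree at most $n$. Hence $m_{2n}\le e^{\gamma n^2+O(n)}$. Chebyshev's inequality with $n=\lfloor\gamma^{-1}\ln x\rfloor$ gives the upper bound in (i).

Under the probability measure $p_n^2\mu$, the variable $x/a_{n+1}$ has mean zero, second moment at least one, and bounded fourth moment. Its positive and negative parts therefore have means bounded below. So, for some $\epsilon>0$ independent of $n$, it lies in each of $\pm[\epsilon,1/\epsilon]$ with probability at least $\epsilon$. On those sets $p_n^2\le e^{\gamma n^2+O(n)}$. For a constant $\Lambda$ we obtain
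$$\ln\mu(\pm[x,\Lambda x])\ge-\gamma^{-1}\ln^2x-O(\ln x).$$
This proves (i). It also proves the monotone case of (ii), since then
$$\frac{\mu([x,\Lambda x])}{\Lambda x}\le w(x)\le\frac{2\mu([x/2,x])}{x},$$
and similarly at the negative end.

Next we have
$$\ln K_\infty(z,\bar z)=\gamma^{-1}\ln^2|z|+O(\ln|z|)\qquad(z\to\infty).\tag{3.2}$$
Growth estimates of this type are known [6], and the argument here is short. For $n\le\gamma^{-1}\ln|z|+O(1)$, use $|p_n(z)|\le(|z|+\bar a_n)^n/(a_1\cdots a_n)$. For larger $n$ the ratio $|z|/a_{n+1}$ is small, while $a_n/a_{n+1}\to q$. The recurrence then makes $\max(|p_n|,|p_{n-1}|)$ contract by a fixed factor every two steps. For the lower bound, use $|p_n(z)|\ge(|z|/2)^n/(a_1\cdots a_n)$ with the largest $n$ such that $\bar a_n\le|z|/2$.

Estimate (3.2) proves indeterminacy. It also settles the N-extremal solutions, whose masses are $1/K_\infty(x,x)$.

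We now use the following facts about the Nevanlinna entire functions $B$ and $D$ [3, 14]:

- The functions $(B+1)/z$ and $D/z$ are series in the $p_n(z)$ with square-summable coefficients.
- $K_\infty(x,x)=B'D-BD'$.
- The zeros of $B$ are real and form an unbounded set. In the symmetric case $B$ is even and $D$ is odd.
- If a Pick function $\varphi$ extends continuously to $\mathbb R$ with $\operatorname{Im}\varphi>0$, then
$$w=\frac{\operatorname{Im}\varphi}{\pi|B\varphi-D|^2}\tag{3.3}$$
is a weight function for the $p_n$.

By (3.2), Cauchy–Schwarz and Cauchy's estimate, each of $B,D,B',D'$ is bounded in modulus by $\exp(\ln^2|x|/2\gamma+O(\ln|x|))$. The formula for $K_\infty(x,x)$ then gives a matching lower bound for $|B|+|D|$. Thus
$$\ln(B^2+D^2)=\gamma^{-1}\ln^2|x|+O(\ln|x|).\tag{3.4}$$
Taking $\varphi\equiv i$ in (3.3) completes the proof of (ii).

For (iii), take
$$\varphi(z)=\frac1\pi\int_{-\infty}^\infty\frac{e^{-u^2}}{u-z}\,du.$$
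This function extends from the upper half-plane to an entire function. On $\mathbb R$ its real part is odd and bounded, and its imaginary part is $e^{-x^2}$. So (3.3) is even, positive and real-analytic.

At the zeros of $B$, (3.4) gives $w=e^{-x^2+O(\ln^2|x|)}$. Between consecutive zeros of $B$, the ratio $D/B$ decreases from $+\infty$ to $-\infty$. It therefore equals $\operatorname{Re}\varphi$ at some point, and there
$$w=\frac{e^{x^2}}{\pi B^2}\ge e^{x^2-O(\ln^2|x|)}.\qquad∎$$

## 4. Summary

The $q$-invariant limits of unitary ensembles without fixed atoms are exactly the processes $\Xi_\nu$. A fixed weight is attracted to $\Xi_\nu$ precisely when its rescalings (2.7) converge to $\nu$, up to a monomial factor. With one level per period, the kernel is universal and depends only on $q$ and an asymmetry parameter. The correlations depend in addition on $\nu$, and this dependence is visible in the compressibility. The log-squared law holds for the tail masses of every solution of the moment problem, but not pointwise for every weight. Limits with fixed atoms, and the orthogonal and symplectic ensembles, are not treated here.
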